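\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Sharp conditions for perturbed periodic operators]{Sharp decay conditions for perturbations of periodic Sturm--Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We perturb all three coefficients of a periodic Sturm--Liouville operator and measure the perturbation by the sequence $\beta$ of its $L^1$-norms over the periods. The spectrum in the interior of the bands stays purely absolutely continuous if
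\[
\liminf_{t\to\infty}\frac1{\log t}\sum_n\min\{\beta_n,t\beta_n^2\}=0 .
\]
This holds, in particular, if the $n$ largest terms of $\beta$ add up to $o(\log n)$, wherever they are located. If the lower limit is positive, we find the sharp energy threshold, beyond which dense point spectrum can occur. It follows that an interpolation space between $\ell^1$ and $\ell^2$ guarantees pure absolute continuity if and only if it does not contain the sequence $(1/n)$. Finally, a sharp tail condition, weaker than a finite first moment, leaves only finitely many eigenvalues in each gap and none at the band edges.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\tau_j=\frac1{r_j}\left(-\frac{\mathrm d}{\mathrm dx}p_j\frac{\mathrm d}{\mathrm dx}+q_j\right),\qquad j=0,1,
\]
be Sturm--Liouville expressions on $\R$ with real coefficients $1/p_j,q_j,r_j\in L^1_{\mathrm{loc}}(\R)$ and $p_j,r_j>0$ a.\,e. Suppose that the coefficients of $\tau_0$ have period $\omega$. The spectrum $\Sigma$ of the self-adjoint realization $A_0$ of $\tau_0$ in $L^2(\R;r_0)$ is a union of closed bands; see \cite{BES} or \cite[Section 12]{We}. Its interior, which includes the points where two bands touch, is denoted by $\Sigma^\circ$. We measure the perturbation by
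\[
d=|r_1-r_0|+\Bigl|\frac1{p_1}-\frac1{p_0}\Bigr|+|q_1-q_0|,\qquad
\beta_n^\pm=\int_{(n-1)\omega}^{n\omega}d(\pm t)\dd t,\quad n\ge1 .
\]
We always have $\beta_n^\pm\to0$. Then $\tau_1$ has a unique self-adjoint realization $A_1$ in $L^2(\R;r_1)$; see Lemma~\ref{basic}.

Behrndt, Schmitz, Teschl and Trunk \cite{BSTT} proved that for $d\in L^1(\R)$ the operator $A_1$ is semibounded, has essential spectrum $\Sigma$, and is purely absolutely continuous in $\Sigma^\circ$. They also showed that a finite first moment of $d$ leaves finitely many eigenvalues in each gap, and that a finite second moment excludes eigenvalues at the band edges. We replace these hypotheses by sharp ones.

For a nonnegative null sequence $\alpha=(\alpha_n)_{n\ge1}$ put
\begin{equation}\label{Lambda}
\Lambda(\alpha)=\liminf_{t\to\infty}\frac{Q_\alpha(t)}{\log t}\in[0,\infty],\qquad
Q_\alpha(t)=\sum_{n}\min\{\alpha_n,t\alpha_n^2\}.
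\end{equation}
This number does not depend on the order of the terms, and $\Lambda(\alpha)<\infty$ implies $\alpha\in\ell^2$. If $\alpha^*$ is the nonincreasing rearrangement of $\alpha$, then (see Section~\ref{sec3})
\begin{equation}\label{sandwich}
\liminf_{n\to\infty}\frac{\alpha_1^*+\dots+\alpha_n^*}{\log n}\le\Lambda(\alpha)\le\limsup_{n\to\infty}\frac{\alpha_1^*+\dots+\alpha_n^*}{\log n}.
\end{equation}
For $\lambda\in\Sigma^\circ$ let $\psi=\psi(\cdot,\lambda)$ be the Floquet solution of $(\tau_0-\lambda)u=0$ normalized by $\im(\overline\psi\,p_0\psi')=1$; at a closed gap it is defined by continuity in $\lambda$. Then
\begin{equation}\label{kappa}
\kappa(\lambda)=\max_{x\in[0,\omega]}\max\bigl\{|\psi(x)|^2,\ |\lambda|\,|\psi(x)|^2,\ |(p_0\psi')(x)|^2\bigr\}
\end{equation}
is a positive continuous function on $\Sigma^\circ$. Throughout, the second entry in \eqref{kappa} may be dropped if only perturbations with $r_1=r_0$ are considered, and likewise the third if $p_1=p_0$.

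\begin{theorem}\label{thm1}
Assume that $\beta^\pm\in\ell^2$ and let $\Lambda_*=\min\{\Lambda(\beta^+),\Lambda(\beta^-)\}$. Then $A_1$ is semibounded from below,
\[
\sigma_{\mathrm{ess}}(A_1)=\sigma_{\mathrm{ac}}(A_1)=\Sigma,
\]
and the spectrum of $A_1$ is purely absolutely continuous in the open set
\[
\{\lambda\in\Sigma^\circ:\ \kappa(\lambda)\Lambda_*<1\}.
\]
In particular, it is purely absolutely continuous in all of $\Sigma^\circ$ if $\Lambda_*=0$.
\end{theorem}

Besides $d\in L^1$, the best size condition for pure absolute continuity known to us is $q_1-q_0=o(1/|x|)$ in the case $p_j=r_j=1$. It is due to Remling \cite{Re} for $q_0=0$ and to Liu \cite{Liu} for periodic $q_0$. Neither of the two conditions contains the other. By \eqref{sandwich} both imply $\Lambda_*=0$, and so does every rearrangement of them. For example, bumps with $L^1$-norms $1/(j\log j)$, $j\ge2$, may be put into arbitrary distinct periods. To our knowledge this is new even for $\tau_0=-\mathrm d^2/\mathrm dx^2$ and $\tau_1=\tau_0+q_1$. In that case $\kappa(\lambda)=\lambda^{-1/2}$, and the spectrum is purely absolutely continuous in $(\Lambda_*^2,\infty)$. The equality $\sigma_{\mathrm{ac}}(A_1)=\Sigma$ is known for Schr\"odinger operators with $q_1-q_0\in L^2$ from Deift and Killip \cite{DK} and Killip \cite{Ki}.

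The second theorem, applied to $\alpha_j=A/j$, shows that the threshold in Theorem~\ref{thm1} is sharp at every energy and for every periodic background.

\begin{theorem}\label{thm2}
Let $\lambda_0\in\Sigma^\circ$ and let $\alpha$ be a positive null sequence with
\[
\kappa(\lambda_0)\,\liminf_{n\to\infty}\frac{\alpha_1+\dots+\alpha_n}{\log n}>1 .
\]
Then there is an expression $\tau_1$ such that the nonzero terms of both $\beta^+$ and $\beta^-$ are $\alpha_1,\alpha_2,\dots$, and the eigenvalues of $A_1$ are dense in a neighbourhood of $\lambda_0$.
\end{theorem}

Dense embedded point spectrum was constructed by Naboko \cite{Na} and Simon \cite{Si}, and for periodic backgrounds by Liu and Ong \cite{LO}, with potentials decaying slightly slower than $1/|x|$. For the free background it cannot occur if $q_1=O(1/|x|)$ \cite{KLS}. By Theorem~\ref{thm2} it does occur after rearrangement. Together, the two theorems give necessary and sufficient conditions.

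\begin{corollary}\label{cor}
\textup{(i)} Let $X$ be a Banach interpolation space between $\ell^1$ and $\ell^2$. The spectrum of $A_1$ is purely absolutely continuous in $\Sigma^\circ$ for all $\tau_1$ with $\beta^\pm\in X$ if and only if $(1/n)_{n\ge1}\notin X$.

\textup{(ii)} Let $\alpha$ be positive and nonincreasing, and $\alpha\in\ell^p$ for some $p<2$. The spectrum of $A_1$ is purely absolutely continuous in $\Sigma^\circ$ for all $\tau_1$ with $(\beta^\pm)^*_n=O(\alpha_n)$ if and only if $\liminf_{n}(\alpha_1+\dots+\alpha_n)/\log n=0$.
\end{corollary}

One case is left open. For an arbitrary nonincreasing $\alpha\in\ell^2$ the condition $\Lambda(\alpha)=0$ is sufficient in (ii). We have not proved that it is necessary for those irregular sequences for which the left-hand side of \eqref{sandwich} vanishes while $\Lambda(\alpha)>0$.

The last theorem concerns the gaps and the band edges.

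\begin{theorem}\label{thm3}
Assume that
\begin{equation}\label{tail}
\lim_{x\to\infty}x\int_{|t|>x}d(t)\dd t=0 .
\end{equation}
Then each component of $\R\setminus\Sigma$ contains at most finitely many eigenvalues of $A_1$, no point of $\partial\Sigma$ is an eigenvalue, and the spectrum of $A_1$ is purely absolutely continuous in $\Sigma$.

Conversely, if $\alpha$ is a nonnegative null sequence with $\limsup_n n\sum_{j\ge n}\alpha_j>0$, then $A_1$ has infinitely many eigenvalues below $\Sigma$ for some $\tau_1$ with $\beta_n^\pm=O(\alpha_n)$.
\end{theorem}

A finite first moment implies \eqref{tail}. Thus the second moment in \cite[Theorem 1.3]{BSTT} can be lowered to the first, without the extra assumptions of \cite[Proposition 2.5]{BSTT}. No lower moment suffices: for $q_1=(2x^2-1)/(1+x^2)^2$ the function $(1+x^2)^{-1/2}$ is an eigenfunction of $-\mathrm d^2/\mathrm dx^2+q_1$ at the edge $0$. Conditions of the form \eqref{tail} go back to Hille \cite{Hi}, and the converse part is the classical test function argument. For earlier finiteness criteria in the gaps see Rofe-Beketov \cite{RB} and, for $r_1=r_0$, Kr\"uger and Teschl \cite{KT}.

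The proof of Theorem~\ref{thm1} treats the periods with $\beta_n>1/t$ and the remaining ones separately. The former enlarge the squared norm of the transfer matrix by a factor of about $t^{\kappa\Lambda}$ at most. The latter are harmless outside a set of energies of measure about $1/t$; this follows from a local sum rule and the dyadic argument of Rademacher and Menshov. If $\kappa\Lambda<1$, the exceptional set is too small for a singular part to exist. We carry this out on a half-line in Section~\ref{sec2} and pass to $\R$ in Section~\ref{sec3}.

\section{Slowly decaying perturbations on a half-line}\label{sec2}

In this section $H_j$ is any self-adjoint realization of $\tau_j$ in $L^2((0,\infty);r_j)$. We write $\beta=\beta^+$ and $\Delta_n=[(n-1)\omega,n\omega]$. Recall that $\sigma_{\mathrm{ess}}(H_0)=\Sigma$ and that $H_0$ has at most one eigenvalue in each component of $\R\setminus\Sigma$. Let $M(z)$ be the monodromy matrix of $\tau_0-z$ on $[0,\omega]$, acting on $(u,p_0u')^\top$, and let $D=\operatorname{tr}M$.

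\begin{theorem}\label{thm1a}
Assume that $\beta\in\ell^2$. Then $H_1$ is semibounded from below, $\sigma_{\mathrm{ess}}(H_1)=\sigma_{\mathrm{ac}}(H_1)=\Sigma$, and the spectrum of $H_1$ is purely absolutely continuous in $\{\lambda\in\Sigma^\circ:\kappa(\lambda)\Lambda(\beta)<1\}$.
\end{theorem}

\begin{remark}
For Schr\"odinger operators, a pointwise bound $|q_1-q_0|\le A/x$ gives further information, which we do not claim for rearranged perturbations. The singular continuous spectrum is then empty \cite{Kis,Liu}, and for $q_0=0$ the threshold $A^2$ improves to $(2A/\pi)^2$ \cite{Re}. A criterion of another kind, which asks for a summable variation of the perturbation from period to period, is due to Stolz \cite{St}. It was extended to $p_1\ne p_0$ in \cite[Section 5.2]{BES}. The next proposition weakens that hypothesis in the same way and also allows $r_1\neq r_0$.
\end{remark}

\begin{proposition}\label{prop}
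Let $(r_1-r_0,\,1/p_1-1/p_0,\,q_1-q_0)=v+w$ with locally integrable $\R^3$-valued functions $v,w$. Assume that $\int_{\Delta_n}\|w\|\to0$ and that
\[
\alpha_n=\int_{\Delta_n}\bigl(\|v(t)\|+\|w(t+\omega)-w(t)\|\bigr)\dd t
\]
is a null sequence with $\Lambda(\alpha)=0$. Then $H_1$ is semibounded from below, $\sigma_{\mathrm{ess}}(H_1)=\sigma_{\mathrm{ac}}(H_1)=\Sigma$, and the spectrum of $H_1$ is purely absolutely continuous in $\{\lambda\in\R:|D(\lambda)|<2\}$.
\end{proposition}

\begin{theorem}\label{thm3a}
Assume that $n\sum_{j\ge n}\beta_j\to0$. Then each component of $\R\setminus\Sigma$ contains at most finitely many eigenvalues of $H_1$, and for $\lambda\in\partial\Sigma$ no nontrivial solution of $(\tau_1-\lambda)u=0$ lies in $L^2((0,\infty);r_1)$.
\end{theorem}

The proofs follow a series of lemmas. For a solution of $(\tau_j-z)u=0$ the vector $\xi=(u,p_ju')^\top$ satisfies
\begin{equation}\label{system}
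\xi'=\begin{pmatrix}0&1/p_j\\ q_j-zr_j&0\end{pmatrix}\xi ,
\end{equation}
and Green's identity reads
\begin{equation}\label{green}
\im(\overline u\,p_ju')(0)=\im(\overline u\,p_ju')(x)+\im z\int_0^x|u|^2r_j\dd t .
\end{equation}
We write $g^\#(z)=\overline{g(\overline z)}$, denote the Lebesgue measure of a set $E$ by $|E|$, and use Euclidean and operator norms. The constants $C,c>0$ may change from line to line. Given $\lambda_0\in\Sigma^\circ$ and $\varrho>0$, let
\[
\D_j=\{z:|z-\lambda_0|<j\varrho\},\qquad I=\D_1\cap\R,\qquad I_2=\D_2\cap\R,
\]
and let $\Omega$ be the closed upper half of $\D_2$.

\begin{lemma}\label{floquet}
Let $\lambda_0\in\Sigma^\circ$. For all small $\varrho$ there are functions $k$ and $m_0$, analytic near $\overline{\D_3}$, such that $k$ is real and $k'>0$ on the real axis, $\im m_0\ge c$,
\[
M\begin{pmatrix}1\\m_0\end{pmatrix}=e^{ik}\begin{pmatrix}1\\m_0\end{pmatrix},
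\qquad\text{and}\qquad 1-|e^{ik(z)}|^2\ge c\im z\quad\text{if }\im z\ge0 .
\]
\end{lemma}

\begin{proof}
We use standard facts from \cite[Chapter 1]{BES} and \cite[Section 12]{We}. One has $\Sigma=\{\lambda\in\R:|D(\lambda)|\le2\}$. If $|D(\lambda_0)|<2$, then $M_{12}(\lambda_0)\ne0$. If $|D(\lambda_0)|=2$, then $\lambda_0$ is a closed gap, $M(\lambda_0)=\pm\mathbf 1$, and at $\lambda_0$ the function $4-D^2$ has a double zero and $M_{12}$ a simple zero. In both cases $4-D^2$ has an analytic square root near $\lambda_0$ which is real on the real axis, and
\begin{equation}\label{m0}
e^{ik}=\tfrac12\bigl(D+i\sqrt{4-D^2}\bigr),\qquad m_0=\frac{e^{ik}-M_{11}}{M_{12}}
\end{equation}
define analytic functions that satisfy the eigenvalue equation. On the real axis $|e^{ik}|=1$ and $\im m_0=\sqrt{4-D^2}/(2M_{12})\ne0$. We choose the sign of the root so that $\im m_0>0$. For the solution with $\xi(0)=(1,m_0)^\top$, \eqref{green} gives
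\[
(1-|e^{ik}|^2)\im m_0=\im z\int_0^\omega|u|^2r_0\dd t .
\]
This yields the stated inequality and, as $\im z\downarrow0$, also $k'>0$.
\end{proof}

For an analytic function $m:\D_3\to\C_+$ put
\[
P[m]=\Bigl(\frac{m-m^\#}{2i}\Bigr)^{-1/2}\begin{pmatrix}1&1\\m&m^\#\end{pmatrix},\qquad\text{so that}\quad\det P[m]=-2i .
\]
The bracket has positive real part, and we take the principal root. With $P=P[m_0]$ we have $P^{-1}MP=\diag(e^{ik},e^{-ik})$. For real $\lambda$ the first column of $P$ is the initial value of $\psi$. Hence
\[
\Psi=\begin{pmatrix}\psi&\overline\psi\\p_0\psi'&p_0\overline\psi'\end{pmatrix}
\quad\text{satisfies}\quad\Psi(n\omega)=P\diag(e^{ikn},e^{-ikn}).
\]
Let $M_n(z)$ be the transfer matrix of \eqref{system} for $j=1$ across $\Delta_n$.

\begin{lemma}\label{basic}
Assume that $\beta_n\to0$.

\textup{(i)} $M_n=M+O(\beta_n)$, locally uniformly in $z$. For real $\lambda$, a solution of $(\tau_1-\lambda)u=0$ lies in $L^2((0,\infty);r_1)$ if and only if $\sum_n\|\xi(n\omega)\|^2<\infty$. The expression $\tau_1$ is in the limit point case at $\infty$.

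\textup{(ii)} For $\lambda\in I$ the substitution $\xi=\Psi\gamma$ transforms $(\tau_1-\lambda)u=0$ into
\begin{equation}\label{gamma}
\gamma'=\frac i2\begin{pmatrix}-\Xi&-\overline\Theta\\ \Theta&\Xi\end{pmatrix}\gamma,\qquad
\Theta=\bigl(q_1-q_0-\lambda(r_1-r_0)\bigr)\psi^2-\Bigl(\frac1{p_1}-\frac1{p_0}\Bigr)(p_0\psi')^2,
\end{equation}
where $\Xi$ is real and $|\Theta|,|\Xi|\le\kappa(\lambda)d$. The off-diagonal entries of $P^{-1}M_n^{-1}P$ have modulus at most $\frac12\kappa(\lambda)\beta_n+O(\beta_n^2)$, uniformly on $I$.
\end{lemma}

\begin{proof}
(i) By Gronwall's inequality, the solutions of \eqref{system} for $j=0$ and $j=1$ with the same unit initial vector at $(n-1)\omega$ differ by $O(\beta_n)$ uniformly on $\Delta_n$. This gives the first claim. Since also $\int_{\Delta_n}|r_1-r_0|\le\beta_n$, the integral $\int_{\Delta_n}|u|^2r_1$ is comparable to $\|\xi((n-1)\omega)\|^2$ for large $n$, as it is in the periodic case. This gives the second claim. If two independent solutions were square integrable, their constant nonzero Wronskian would tend to zero along the points $n\omega$, which is impossible.

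(ii) We have $\gamma'=\Psi^{-1}B\Psi\gamma$, where $B$ is the difference of the two matrices in \eqref{system}. Multiplying out with $\det\Psi=-2i$ gives \eqref{gamma}. Here $\Xi$ is obtained from $\Theta$ by replacing the two squares by their moduli. The transfer matrix $C_n$ of \eqref{gamma} across $\Delta_n$ has determinant one, and its off-diagonal entries have modulus $\frac12|\int_{\Delta_n}\Theta|+O(\beta_n^2)$. Finally, $P^{-1}M_n^{-1}P$ and $C_n^{-1}$ differ only by unitary diagonal factors.
\end{proof}

Let $\|\cdot\|_\infty$ be the supremum norm on $\D_3$. We call an analytic matrix function on $\D_3$ \emph{$\varepsilon$-admissible} if it has the form
\begin{equation}\label{form}
N=\begin{pmatrix}a&b^\#\\b&a^\#\end{pmatrix},\qquad\det N=1,
\end{equation}
with $\|a-e^{-ik}\|_\infty\le\varepsilon$ and $\|b\|_\infty\le\varepsilon$. The form \eqref{form} is preserved under products. On the real axis it implies $|a|^2-|b|^2=1$ and $\|N^{-1}\|=\|N\|=|a|+|b|$, hence $|a|=\cosh\log\|N\|$.

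The next lemma is a local sum rule in the spirit of \cite{DK,Ki}. Splitting off the diagonal factors in the complex domain, as well as the varying frames in Lemma~\ref{main}, are devices used in \cite{De,KS}.

\begin{lemma}\label{sumrule}
There are $\varepsilon,C>0$ such that every finite product $T=N_1\cdots N_L$ of $\varepsilon$-admissible matrices, with lower left entries $b_1,\dots,b_L$, satisfies
\[
\int_I\log\cosh\log\|T(\lambda)\|\dd\lambda\le C\sum_{n=1}^L\|b_n\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Let $J=\diag(1,-1)$, $z\in\Omega$ and $y=\im z$. For small $\varepsilon$, every $\varepsilon$-admissible $N$ satisfies
\begin{equation}\label{contract}
N^*JN\ge J,\qquad|a^\#/a|\le1-cy,\qquad|b^\#/a|\le\tfrac12 .
\end{equation}
Indeed, the last bound is clear. For $\diag(e^{-ik},e^{ik})$, Lemma~\ref{floquet} shows that $N^*JN-J$ and $1-|a^\#/a|^2$ are at least $cy$. For every admissible $N$ both quantities vanish on the real axis. By Cauchy's estimates their $y$-derivatives differ from those in the diagonal case by $O(\varepsilon)$ on $\Omega$. Hence both are at least $(c-C\varepsilon)y$, and \eqref{contract} follows.

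Put $(x_n,y_n)^\top=N_n\cdots N_L(1,0)^\top$ and $(x_{L+1},y_{L+1})=(1,0)$. By \eqref{contract}, $|x_n|^2-|y_n|^2\ge1$. Thus $g_n=y_n/x_n$ is analytic near $\Omega$ and $|g_n|<1$ on $\Omega$. We have
\[
x_n=a_nx_{n+1}\Bigl(1+\frac{b_n^\#}{a_n}g_{n+1}\Bigr),\qquad
g_n-\frac{a_n^\#}{a_n}g_{n+1}=\frac{a_nb_n-a_n^\#b_n^\#g_{n+1}^2}{a_n(a_n+b_n^\#g_{n+1})}.
\]
The second identity gives $|g_n|\le(1-cy)|g_{n+1}|+C\|b_n\|_\infty$. With $\sigma=\sum_n\|b_n\|_\infty^2$, the triangle inequality in $\ell^2$ yields $(\sum_n|g_n|^2)^{1/2}\le C\sigma^{1/2}/y$. Hence, by the Cauchy--Schwarz inequality,
\[
\Phi=\sum_{n=1}^L\log\Bigl(1+\frac{b_n^\#}{a_n}g_{n+1}\Bigr)\qquad\text{satisfies}\qquad|\Phi(z)|\le\frac{C\sigma}{y}.
\]
The polynomial $W(z)=4\varrho^2-(z-\lambda_0)^2$ has modulus $4\varrho y$ on the semicircle in $\partial\Omega$. So Cauchy's theorem gives $|\int_{I_2}\Phi W\dd\lambda|\le C\sigma$. On $I_2$ we have
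\[
0\le\log\cosh\log\|T\|=\log|x_1|=\re\Phi+\frac12\sum_n\log(1+|b_n|^2)\le\re\Phi+\frac\sigma2 .
\]
Multiply by $W$ and integrate. Since $W\ge0$ on $I_2$ and $W\ge3\varrho^2$ on $I$, the claim follows.
\end{proof}

If $\beta_n\to0$, let $m_+(z)=(p_1u')(0)/u(0)$ for $z\in\C_+$, where $u$ is the solution of $(\tau_1-z)u=0$ that is square integrable at $\infty$. Put
\[
f_+=\frac{m_+-i}{m_++i}.
\]
Then $|f_+|<1$ in $\C_+$. Boundary values on $\R$ are denoted by the same symbol. The following estimate is the core of the paper.

\begin{lemma}\label{main}
Assume that $\beta_n\to0$. Let $m^{(n)}:\D_3\to\C_+$, $n\ge0$, be analytic and converge uniformly to $m_0$. Put $P_n=P[m^{(n)}]$ and
\[
N_n=P_{n-1}^{-1}M_n^{-1}P_n=\begin{pmatrix}a_n&b_n^\#\\b_n&a_n^\#\end{pmatrix}.
\]
Suppose that $\|b_n\|_\infty\le C\alpha_n$ for large $n$, where $\alpha\in\ell^2$ is nonnegative.

\textup{(i)} Then $|f_+|<1$ a.\,e.\ on $I$.

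\textup{(ii)} If, moreover, $2|b_n|\le K\alpha_n$ on $I$ for large $n$, where $K>0$ and $K\Lambda(\alpha)<1$, then
\begin{equation}\label{weak}
\liminf_{s\downarrow0}\ \frac1s\,\bigl|\{\lambda\in I:|f_+(\lambda)|>1-s\}\bigr|=0 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $N_n$ has the form \eqref{form}, because $M_n^\#=M_n$ and $\#$ interchanges the columns of each $P_n$. Moreover, $N_n\to\diag(e^{-ik},e^{ik})$ uniformly on $\D_3$. We fix a large $n_0$ and write $T_L=N_{n_0}\cdots N_L$. All constants below are independent of $L$.

\smallskip\noindent
\emph{Step 1.} We show that there is $C_0>0$ such that for all $R\ge1$
\begin{equation}\label{transfer}
\Bigl|\Bigl\{\lambda\in I:|f_+|>1-\frac1{C_0R}\Bigr\}\Bigr|\le2\sup_L\bigl|\{\lambda\in I:\|T_L\|^2>R\}\bigr| .
\end{equation}
Let
\[
(\xi_1,\xi_2)^\top=M_1^{-1}\cdots M_L^{-1}P_L(1,0)^\top=M_1^{-1}\cdots M_{n_0-1}^{-1}P_{n_0-1}T_L(1,0)^\top .
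\]
This is the value at $0$ of a solution of \eqref{system} which at $L\omega$ is a multiple of $(1,m^{(L)})^\top$. By \eqref{green}, $\im(\overline{\xi_1}\xi_2)$ is positive on $\Omega$ and equals $1$ on $I_2$. For nonreal $z\in\Omega$, \eqref{green} also shows that $\xi_2/\xi_1$ lies in the Weyl disc of the interval $[0,L\omega]$. Therefore
\[
f_L=\frac{\xi_2-i\xi_1}{\xi_2+i\xi_1}
\]
is analytic near $\Omega$ and bounded by one on $\Omega$, and $f_L(z)\to f_+(z)$ for nonreal $z\in\Omega$, as $\tau_1$ is in the limit point case. Moving the integral to the semicircle and using dominated convergence, we get $\int_{I_2}f_L\phi\to\int_{I_2}f_+\phi$ for every polynomial $\phi$. Thus $f_L\to f_+$ weakly in $L^2(I_2)$.

On $I$ we have, with a suitable $C_0$,
\[
1-|f_L|\ge\frac{1-|f_L|^2}2=\frac2{|\xi_2+i\xi_1|^2}\ge\frac2{C_0\|T_L\|^2}.
\]
Let $s=1/(C_0R)$. Then $|f_L|\le1-2s$ wherever $\|T_L\|^2\le R$. The functional $f\mapsto\int_I(|f|-1+2s)_+$ is convex and continuous on $L^2(I_2)$, hence weakly lower semicontinuous. At $f_L$ it is at most $2s\,|\{\lambda\in I:\|T_L\|^2>R\}|$, and at $f_+$ it is at least $s\,|\{\lambda\in I:|f_+|>1-s\}|$. This proves \eqref{transfer}.

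By Lemma~\ref{sumrule} and Chebyshev's inequality, the right-hand side of \eqref{transfer} tends to zero as $R\to\infty$. This proves (i).

\smallskip\noindent
\emph{Step 2.} We separate the large terms. Choose $\Lambda'>\Lambda(\alpha)$ and $\eta\in(0,1)$ with $\vartheta=e^{3\eta}K\Lambda'<1$. Take $n_0$ so large that $1+|b_n|\le e^\eta$ and $2|b_n|\le K\alpha_n$ on $I$ for $n\ge n_0$. There are arbitrarily large $t$ with $Q_\alpha(t)\le\Lambda'\log t$. For such $t$ let $S=\{n_0\le n\le L:\alpha_n>1/t\}$. By \eqref{Lambda},
\begin{equation}\label{split}
\sum_{n\in S}\alpha_n\le\Lambda'\log t,\qquad\#S\le\Lambda't\log t,\qquad\sum_{\substack{n_0\le n\le L\\ n\notin S}}\alpha_n^2\le\frac{\Lambda'\log t}t .
\end{equation}
For $n\notin S$ put $\widetilde N_n=N_n$. For $n\in S$ put $\rho_n=(1+b_nb_n^\#)^{1/2}$ and factorize
\[
N_n=\widetilde N_nE_n,\qquad
\widetilde N_n=\frac1{\rho_n}\begin{pmatrix}a_n&0\\0&a_n^\#\end{pmatrix},\qquad
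E_n=\rho_n\begin{pmatrix}1&b_n^\#/a_n\\b_n/a_n^\#&1\end{pmatrix}.
\]
If $n_0$ is large, all $\widetilde N_n$ are $\varepsilon$-admissible with $\varepsilon$ from Lemma~\ref{sumrule}. On $I$ we have $\rho_n=|a_n|$, and so
\[
\|E_n-\mathbf 1\|\le\rho_n-1+|b_n|\le e^\eta|b_n|\le\tfrac12e^\eta K\alpha_n .
\]
With $U_n=\widetilde N_{n_0}\cdots\widetilde N_n$ we have
\[
T_L=\Bigl(\prod_{n\in S}U_nE_nU_n^{-1}\Bigr)U_L,
\]
where $n$ increases from left to right. Suppose that at some $\lambda\in I$
\begin{equation}\label{good}
\|U_n\|\le e^\eta\quad\text{for all }n\in S\cup\{L\}.
\end{equation}
Then $\|U_nE_nU_n^{-1}\|\le1+\frac12e^{3\eta}K\alpha_n$ for $n\in S$, and \eqref{split} gives
\begin{equation}\label{growth}
\|T_L(\lambda)\|^2\le e^{2\eta}\,t^{\vartheta}.
\end{equation}

\smallskip\noindent
\emph{Step 3.} We estimate the set where \eqref{good} fails. Cut $\{n_0,\dots,L\}$ after each element of $S$. Adding empty blocks, we obtain $2^l$ consecutive blocks, where $l\le C\log t$ by \eqref{split}. A \emph{dyadic group} is the union of the blocks with numbers $\nu2^j+1,\dots,(\nu+1)2^j$, where $0\le j\le l$ and $0\le\nu<2^{l-j}$. For such a group $G$ let $U_G$ be the ordered product of the $\widetilde N_n$, $n\in G$.

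Every $U_n$ in \eqref{good} is a product of at most $l+1$ matrices $U_G$. Hence \eqref{good} holds unless $\log\|U_G\|>\eta/(l+1)$ for some $G$. Since $\log\cosh x\ge x^2/4$ on $[0,1]$ and $\widetilde N_n$ is diagonal for $n\in S$, Lemma~\ref{sumrule} gives
\[
\Bigl|\Bigl\{\lambda\in I:\log\|U_G\|>\frac\eta{l+1}\Bigr\}\Bigr|\le C(l+1)^2\sum_{n\in G\setminus S}\alpha_n^2 .
\]
Every index belongs to $l+1$ groups. Summing over $G$ and using \eqref{split}, we see that \eqref{good} fails on a set of measure at most $Ct^{-1}\log^4t$.

Now apply \eqref{transfer} with $R=e^{2\eta}t^\vartheta$ and use \eqref{growth}. For $s=1/(C_0R)$ we obtain
\[
\frac1s\,\bigl|\{\lambda\in I:|f_+|>1-s\}\bigr|\le Ct^{\vartheta-1}\log^4t .
\]
Since $0<\vartheta<1$ and $t$ can be taken arbitrarily large, \eqref{weak} follows.
\end{proof}

The singular part of the measure of a Herglotz function is known to be reflected in the distribution of its boundary values; see \cite{Po}. We need the following elementary variant.

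\begin{lemma}\label{criterion}
Let $h$ be analytic in $\C_+$ with $|h|\le1$, put $g=hf_+$, and let $\mu$ be the measure of the Herglotz function $F=i(1+g)/(1-g)$. If $|f_+|<1$ a.\,e.\ on $I$, then the density of $\mu_{\mathrm{ac}}$ is positive a.\,e.\ on $I$. If \eqref{weak} holds, then $\mu$ is absolutely continuous on $I$.
\end{lemma}

\begin{proof}
The density is $\pi^{-1}\im F=\pi^{-1}(1-|g|^2)/|1-g|^2$, which gives the first claim. For $0<s<1$ let $\rho=1-s$ and $F_s=i(1+\rho g)/(1-\rho g)$. This Herglotz function is bounded by $2/s$, so its measure is $\pi^{-1}\im F_s\dd\lambda$. As $s\downarrow0$ we have $F_s\to F$ in $\C_+$, so these measures converge vaguely to $\mu$. Where $|g|\le\rho$ we have
\[
1-\rho^2|g|^2\le1-|g|^4\le2(1-|g|^2),\qquad|1-g|\le|1-\rho g|+s\le2|1-\rho g|,
\]
and thus $\im F_s\le8\im F$. Since $|g|\le|f_+|$, every continuous $\phi\ge0$ with compact support in $I$ satisfies
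\[
\int\phi\dd\mu\le8\int\phi\dd\mu_{\mathrm{ac}}+\frac{2\max\phi}{\pi}\,\liminf_{s\downarrow0}\frac1s\bigl|\{\lambda\in I:|f_+|>1-s\}\bigr| .
\]
Under \eqref{weak} this gives $\mu\le8\mu_{\mathrm{ac}}$ on $I$.
\end{proof}

For the gaps we use oscillation theory, as in \cite{BSTT}, together with Poincar\'e's theorem. The statements we need are the following.

\begin{itemize}
\item[(O)] Let $H$ be a self-adjoint realization of a Sturm--Liouville expression which is regular at $0$ and in the limit point case at $\infty$. Let $u_\lambda,u_{\lambda'}$ be any nontrivial real solutions at energies $\lambda<\lambda'$. The spectrum of $H$ in $(-\infty,\lambda)$ is a finite set if and only if $u_\lambda$ has no zeros near $\infty$ \cite[Section 14]{We}. The spectrum in $(\lambda,\lambda')$ is a finite set if and only if the Wronskian $u_\lambda\,pu_{\lambda'}'-pu_\lambda'\,u_{\lambda'}$ has no zeros near $\infty$ \cite[Theorem 7.5]{GST}.
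\item[(P)] Let invertible real $2\times2$ matrices $B_n$ converge to a matrix $B$ with real eigenvalues of different moduli. Then for every nontrivial real solution of $\eta_{n+1}=B_n\eta_n$ the vectors $\eta_n/\|\eta_n\|$ converge, up to signs, to an eigenvector of $B$ \cite{MN}.
\end{itemize}

Call $\lambda\in\R\setminus\Sigma^\circ$ \emph{tame} if $(\tau_1-\lambda)u=0$ has a nontrivial real solution for which $\xi(n\omega)/\|\xi(n\omega)\|$ converges, up to signs, to an eigenvector of $M(\lambda)$.

\begin{lemma}\label{gaps}
Assume that $\beta_n\to0$. If $\lambda<\lambda'$ are tame and $(\lambda,\lambda')\cap\Sigma=\emptyset$, then the spectrum of $H_1$ in $(\lambda,\lambda')$ is finite. If $\lambda\le\min\Sigma$ is tame, then the spectrum of $H_1$ in $(-\infty,\lambda)$ is finite. Every $\lambda\in\R\setminus\Sigma$ is tame. In particular, $H_1$ is semibounded from below and $\sigma_{\mathrm{ess}}(H_1)\subset\Sigma$.
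\end{lemma}

\begin{proof}
Let $u_\lambda,u_{\lambda'}$ be solutions as in the definition, and let $v_\lambda,v_{\lambda'}$ be the real Floquet solutions for $\tau_0$ whose initial values are the limiting eigenvectors. By (O) for $H_0$, the Wronskian of $v_\lambda$ and $v_{\lambda'}$ has no zeros near $\infty$. Its zero set is $\omega$-periodic, so it has no zeros at all.

Restrict $(u_\lambda,p_1u_\lambda')$ to $\Delta_n$, translate it to $[0,\omega]$, and normalize it with the appropriate sign. By the proof of Lemma~\ref{basic}(i) the result converges uniformly to $(v_\lambda,p_0v_\lambda')$. The same holds for $\lambda'$. Hence the Wronskian of $u_\lambda$ and $u_{\lambda'}$ has no zeros near $\infty$, and (O) for $H_1$ gives the first claim. The second follows in the same way, with the solution in place of the Wronskian. For $\lambda\notin\Sigma$ we have $|D(\lambda)|>2$, so (P) applies to $M_n(\lambda)\to M(\lambda)$.
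\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1a}]
By Lemma~\ref{gaps}, $H_1$ is semibounded and $\sigma_{\mathrm{ess}}(H_1)\subset\Sigma$. The Weyl function of $H_1$ is $(m_+\cos\theta+\sin\theta)/(\cos\theta-m_+\sin\theta)$, where $\theta$ describes the boundary condition. This is the function $F$ in Lemma~\ref{criterion} with $h=e^{2i\theta}$.

Let $\lambda_0\in\Sigma^\circ$. By Lemma~\ref{basic}(i), Lemma~\ref{main} applies with $m^{(n)}=m_0$ and $\alpha=\beta$. Thus $|f_+|<1$ a.\,e.\ near $\lambda_0$, and $\lambda_0\in\sigma_{\mathrm{ac}}(H_1)$ by Lemma~\ref{criterion}. Since $\Sigma$ is the closure of $\Sigma^\circ$, we obtain $\sigma_{\mathrm{ac}}(H_1)=\sigma_{\mathrm{ess}}(H_1)=\Sigma$.

If $\kappa(\lambda_0)\Lambda(\beta)<1$, choose $K>\kappa(\lambda_0)$ with $K\Lambda(\beta)<1$, and then $\varrho$ so small that $\sup_I\kappa<K$. By Lemma~\ref{basic}(ii), $2|b_n|\le K\beta_n$ on $I$ for large $n$. Hence \eqref{weak} holds, and by Lemma~\ref{criterion} the spectral measure is absolutely continuous on $I$.
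\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
The assumptions imply $\alpha\in\ell^2$ and $\beta_n\to0$, so Lemma~\ref{gaps} applies. Let $\widehat M_n$ be the transfer matrix across $\Delta_n$ of the system \eqref{system} with the coefficients $(r_0,1/p_0,q_0)+w$. By Gronwall's inequality, locally uniformly in $z$,
\[
\widehat M_n\to M,\qquad\|M_n-\widehat M_n\|+\|\widehat M_{n+1}-\widehat M_n\|\le C\alpha_n .
\]
Let $|D(\lambda_0)|<2$. Then \eqref{m0} expresses $m_0$ as an analytic function of the entries of $M$ near $M(\lambda_0)$. For small $\varrho$ and large $n$ let $m^{(n)}$ be the value of this function at $\widehat M_{n+1}$. For the remaining $n$ let $m^{(n)}=m_0$. Then $m^{(n)}\to m_0$ uniformly on $\D_3$. For large $n$ the matrix $P_{n-1}$ diagonalizes $\widehat M_n$ and $\|P_n-P_{n-1}\|\le C\alpha_n$, so that $\|b_n\|_\infty\le C\alpha_n$. Since $\Lambda(\alpha)=0$, both parts of Lemma~\ref{main} apply, with $K=2C$. The set $\{|D|<2\}$ is dense in $\Sigma$, and we conclude as in the previous proof.
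\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3a}]
Let $\lambda\in\partial\Sigma$. By Lemma~\ref{gaps} it suffices to show that $\lambda$ is tame and that no nontrivial real solution is square integrable. At a boundary point of $\Sigma$ the monodromy matrix is not diagonalizable. So $V^{-1}M(\lambda)V=\pm\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ with a real matrix $V$. For a nontrivial real solution put $(x_n,y_n)^\top=(\pm1)^nV^{-1}\xi(n\omega)$. By Lemma~\ref{basic}(i), for every integer $L\ge1$,
\[
\begin{pmatrix}x_n\\Ly_n\end{pmatrix}=\left[\begin{pmatrix}1&1/L\\0&1\end{pmatrix}+O(L\beta_n)\right]\begin{pmatrix}x_{n-1}\\Ly_{n-1}\end{pmatrix}.
\]
Products of at most $L$ of the triangular matrices have norm at most $2$, and $L\sum_{n>L}\beta_n\to0$. Hence, as $L\to\infty$ and uniformly in $L\le n\le2L$,
\begin{equation}\label{dyadic}
\begin{pmatrix}x_n\\Ly_n\end{pmatrix}=\left[\begin{pmatrix}1&(n-L)/L\\0&1\end{pmatrix}+o(1)\right]\begin{pmatrix}x_L\\Ly_L\end{pmatrix}.
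\end{equation}
In particular, $\eta_l=(x_{2^l},2^ly_{2^l})^\top$ satisfies $\eta_{l+1}=B_l\eta_l$ with $B_l\to\bigl(\begin{smallmatrix}1&1\\0&2\end{smallmatrix}\bigr)$. By (P), the direction of $\eta_l$ converges to that of $(1,0)^\top$ or of $(1,1)^\top$, and so $\|\eta_{l+1}\|/\|\eta_l\|$ tends to $1$ or to $2$. In both cases \eqref{dyadic} gives
\[
|x_n|\ge\tfrac12\|\eta_l\|,\qquad|y_n|\le2^{1-l}\|\eta_l\|\qquad\text{for }2^l\le n\le2^{l+1}\text{ and large }l .
\]
Thus $y_n/x_n\to0$, so $\lambda$ is tame. Moreover, $\sum_{2^l\le n<2^{l+1}}x_n^2\ge2^{l-2}\|\eta_l\|^2\to\infty$. By Lemma~\ref{basic}(i) the solution is not square integrable.
\end{proof}

\section{Proofs of the results on the real line}\label{sec3}

The reflection $x\mapsto-x$ changes neither $\Sigma$ nor $\kappa$, so Section~\ref{sec2} also applies on $(-\infty,0)$. Let $m_-$ and $f_-$ be the corresponding functions for the reflected expression. The resolvent of $A_1$ differs from that of a direct sum of two half-line realizations by an operator of rank at most two. Such a perturbation preserves semiboundedness, the essential spectrum, and finiteness of the spectrum in an open interval.

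\begin{proof}[Proof of Theorem~\ref{thm1}]
By the preceding remarks and Theorem~\ref{thm1a}, $A_1$ is semibounded and $\sigma_{\mathrm{ess}}(A_1)=\Sigma$. The measure of the trace of the Weyl matrix,
\[
F=\frac{m_+m_--1}{m_++m_-}=i\,\frac{1+f_+f_-}{1-f_+f_-},
\]
is a maximal spectral measure for $A_1$; see \cite[Section 9.6]{Te}. After a reflection we may assume that $\Lambda_*=\Lambda(\beta^+)$. The proof of Theorem~\ref{thm1a} shows that $|f_+|<1$ a.\,e.\ on $\Sigma$, and that \eqref{weak} holds near each $\lambda_0\in\Sigma^\circ$ with $\kappa(\lambda_0)\Lambda_*<1$. It remains to apply Lemma~\ref{criterion} with $h=f_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
As in Naboko's construction \cite{Na}, we use rationally independent quasimomenta. Since we are free to choose the perturbed periods, a single bump can act on many energies at once.

The maximum in \eqref{kappa} for $\lambda=\lambda_0$ is attained at some $x_0\in[0,\omega]$ by the first, second or third entry. Accordingly we perturb only $q_0$, $r_0$ or $1/p_0$. Let $\chi\ge0$ be bounded with $\int\chi=1$ and supported in a short subinterval of $[0,\omega]$ containing $x_0$. We add $\alpha_j\chi(x-n_j\omega)$, $j\ge1$, to the chosen coefficient, where the integers $0\le n_1<n_2<\dots$ are determined below. The function $\Theta$ in \eqref{gamma} then has the integral $\alpha_je^{2ikn_j}\Gamma(\lambda)$ over $\Delta_{n_j+1}$, where $\Gamma$ is
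\[
\int\chi\psi^2,\qquad-\lambda\int\chi\psi^2,\qquad\text{or}\qquad-\int\chi(p_0\psi')^2,
\]
respectively. If the support of $\chi$ is short, $|\Gamma(\lambda_0)|$ is close to $\kappa(\lambda_0)$. So we can choose $\chi$, $\varrho$ and numbers $K,A,\delta>0$ such that
\[
|\Gamma|>K\text{ on }I,\qquad\alpha_1+\dots+\alpha_n\ge A\log n\text{ for large }n,\qquad(K-\delta)A>1+\delta .
\]

A nontrivial real solution corresponds to $\gamma=(g,\overline g)^\top$ in \eqref{gamma} with $g\ne0$, and $(\log|g|^2)'=-\im(\Theta\,g/\overline g)$. The function $g$ is constant on unperturbed periods, and $g/\overline g$ varies by $O(\alpha_j)$ on $\Delta_{n_j+1}$. Hence the increment of $\log|g|^2$ across $\Delta_{n_j+1}$ is
\begin{equation}\label{increment}
-\alpha_j\im\bigl(\Gamma(\lambda)e^{2ikn_j}\zeta\bigr)+O(\alpha_j^2),\qquad\zeta=(g/\overline g)(n_j\omega).
\end{equation}

Since $k'>0$, there is a dense sequence $(\lambda_\nu)$ in $I$ such that $\pi,k(\lambda_1),k(\lambda_2),\dots$ are rationally independent. By Kronecker's theorem, for each $J$ the rotation by $(e^{2ik(\lambda_\nu)})_{\nu\le J}$ on the $J$-torus is minimal. By compactness there is an integer $G_J$ with the following property. For all unimodular $\zeta_1,\dots,\zeta_J$, any $G_J$ consecutive integers contain an $n$ with
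\begin{equation}\label{align}
\im\bigl(\Gamma(\lambda_\nu)e^{2ik(\lambda_\nu)n}\zeta_\nu\bigr)>K\qquad\text{for all }\nu\le J .
\end{equation}
Let $J(j)$ be the largest $J\le j$ with $G_J\le G_1j^\delta$. Then $J(j)\to\infty$.

Let $g_\nu$ describe the real solution at $\lambda_\nu$ with $g_\nu(0)=1$, and put $n_0=-1$. Given $n_1,\dots,n_{j-1}$, let $\zeta_\nu$ be the value of $g_\nu/\overline{g_\nu}$ at $(n_{j-1}+1)\omega$. Let $n_j$ be the first $n>n_{j-1}$ that satisfies \eqref{align} with $J=J(j)$. Then $n_j-n_{j-1}\le G_1j^\delta$. For fixed $\nu$ and large $j$, the increment \eqref{increment} is at most $-(K-\delta)\alpha_j$. Therefore $|g_\nu(n\omega)|^2\le C_\nu j^{-(K-\delta)A}$ for $n_j<n\le n_{j+1}$, and
\[
\sum_{n>n_1}|g_\nu(n\omega)|^2\le C_\nu G_1\sum_{j\ge1}(j+1)^\delta j^{-(K-\delta)A}<\infty .
\]
By Lemma~\ref{basic}(i) each of these solutions is square integrable at $+\infty$.

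On $(-\infty,0)$ we proceed in the same way, starting from the same values $g_\nu(0)=1$ and moving to the left. The increments then have the opposite sign, so we require the left-hand side of \eqref{align} to be less than $-K$. The solutions are then square integrable at $-\infty$ as well, and every $\lambda_\nu$ is an eigenvalue of $A_1$.
\end{proof}

\begin{proof}[Proof of \eqref{sandwich} and Corollary~\ref{cor}]
Let $s_n=\alpha_1^*+\dots+\alpha_n^*$. Since $x\le\min\{x,tx^2\}+1/t$ for $x\ge0$, we have
\begin{equation}\label{Q}
s_n-\frac nt\le Q_\alpha(t)\le s_n+t\sum_{j>n}(\alpha_j^*)^2 .
\end{equation}
The choice $n=\lfloor t\rfloor$ gives the first inequality in \eqref{sandwich}. If $s_n=O(\log n)$, then $\alpha_j^*\le s_j/j=O(j^{-1}\log j)$, and the sum in \eqref{Q} is $O(n^{-1}\log^2n)$. The choice $t=n/\log^2n$ then gives the second inequality.

(ii) We may assume that $1\le p<2$. The sum in \eqref{Q} is $O(n^{1-2/p})$. Taking $t=n^{2/p-1}$ shows that $\liminf s_n/\log n=0$ implies $\Lambda(\alpha)=0$. As $\Lambda$ is monotone and positively homogeneous, Theorem~\ref{thm1} applies. If $\liminf s_n/\log n>0$, apply Theorem~\ref{thm2} to a large multiple of $\alpha$.

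(i) Let $e=(1/n)_{n\ge1}$. Inserting zeros into a sequence is an isometry of $\ell^1$ and of $\ell^2$, and so it maps $X$ into itself. If $e\in X$, Theorem~\ref{thm2} with $\alpha=Ae$ and large $A$ therefore produces embedded eigenvalues with $\beta^\pm\in X$.

For the converse it suffices, by Theorem~\ref{thm1}, to show that $e\in X$ whenever some nonnegative $\alpha\in X\subset\ell^2$ has $\Lambda(\alpha)>0$. Let
\[
\mathcal K(t,\alpha)=\inf\bigl\{\|\alpha'\|_1+t\|\alpha''\|_2:\ \alpha=\alpha'+\alpha''\bigr\}.
\]
We use that $(\ell^1,\ell^2)$ is a Calder\'on couple \cite{Sp}; see also \cite{CN}. This means that $\alpha\in X$ and $\mathcal K(t,e)\le C\mathcal K(t,\alpha)$ for all $t>0$ imply $e\in X$.

For every decomposition, $|\alpha_n'|\ge\alpha_n/2$ or $|\alpha_n''|\ge\alpha_n/2$. Hence $Q_\alpha(t)\le2\|\alpha'\|_1+4t\|\alpha''\|_2^2$. Choose a decomposition within a factor $2$ of the infimum. Since $\mathcal K(t,\alpha)\le t\|\alpha\|_2$, it has $\|\alpha''\|_2\le2\|\alpha\|_2$. Thus $Q_\alpha(t)\le C\mathcal K(t,\alpha)$, and $\mathcal K(t,\alpha)\ge c\log t$ for large $t$. Also $\mathcal K(t,\alpha)\ge\min\{1,t\}\|\alpha\|_2$ for all $t>0$. On the other hand, $\mathcal K(t,e)\le t\|e\|_2$, and splitting $e$ at $n=\lceil t^2\rceil$ gives $\mathcal K(t,e)\le3+2\log t$ for $t\ge1$. So $\mathcal K(t,e)\le C\mathcal K(t,\alpha)$ for all $t>0$, and $e\in X$.
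\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Under \eqref{tail}, Theorem~\ref{thm3a} applies on both half-lines. Together with the remarks at the beginning of this section it gives the statements on the gaps and on $\partial\Sigma$. Since $\beta^\pm\in\ell^1$, Theorem~\ref{thm1} applies with $\Lambda_*=0$. As $\partial\Sigma$ is countable and contains no eigenvalue, the spectrum is purely absolutely continuous in $\Sigma$.

For the converse let $q_1=q_0-K\alpha_nr_0$ on $\Delta_n$ for $n\ge1$, and leave everything else unchanged. Let $v>0$ be the periodic solution for $\tau_0$ at $\lambda_0=\min\Sigma$, and let $s(x)=\int_0^x(p_0v^2)^{-1}\dd t$, so that $s(n\omega)=ns(\omega)$. There are $\delta>0$ and arbitrarily large $L$ such that $\sum_{n=L}^{L'}\alpha_n\ge\delta/L$ for some $L'\ge L$. Let $\phi$ equal $1$ on $[(L-1)\omega,L'\omega]$, vanish outside $[\lfloor L/2\rfloor\omega,2L'\omega]$, and be an affine function of $s$ on the two remaining intervals. The quadratic form of $A_1-\lambda_0$ at $v\phi$ equals
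\[
\int p_0v^2(\phi')^2\dd x-K\sum_n\alpha_n\int_{\Delta_n}r_0v^2\phi^2\dd x\le\frac{C-cK\delta}L,
\]
where $C,c>0$ depend only on $\tau_0$. For large $K$ this is negative, and infinitely many such functions have disjoint supports. Since $A_1$ is semibounded and $\sigma_{\mathrm{ess}}(A_1)\subset\Sigma$ by Lemma~\ref{gaps}, there are infinitely many eigenvalues below $\lambda_0$.
\end{proof}

\end{document}
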